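\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[1]{|#1|_\circ}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Twisted states in the continuum Kuramoto model\\ under integrable perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linearly stable twisted states of the continuum Kuramoto model are known to be
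exponentially stable in $H^1$ and $BV$. We determine the dynamics in a whole $L^1$
neighborhood, for any even integrable kernel. Every solution has finite length and
converges to a steady state. The limit is twisted exactly when the initial data meet a
certain continuous curve only on a null set, and this is the generic case. In $H^s$, the
twisted states are stable but not asymptotically stable for $s=0$, unstable for
$0<s\le 1/2$, and exponentially stable for $s>1/2$. As an application, we show that on large
small-world graphs they are recovered from Gaussian phase noise of any variance.
\end{abstract}

\section{Introduction}

The Kuramoto model \cite{Kur} of $n$ identical oscillators, on a graph with adjacency matrix
$(a_{jk})$, is
\begin{equation}\label{KM}
\dot u_j=\frac1n\sum_{k=1}^n a_{jk}\sin(u_k-u_j),\qquad j=1,\dots,n .
\end{equation}
Our guiding example is the small-world graph. Let $I=\R/\Z$, $r\in(0,1/2)$ and
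$p\in[0,1/2)$. Let $K_{r,p}:I\to\R$ equal $1-p$ for $|x|\le r$ and $p$ elsewhere. Distinct
nodes $j,k$ are joined independently with probability $K_{r,p}((k-j)/n)$. The case $p=0$ is the
ring in which each node has $\lfloor rn\rfloor$ neighbors on either side. For large $n$,
\eqref{KM} is approximated on bounded time intervals by
\begin{equation}\label{CL}
\partial_t u(x,t)=\int_I K(y-x)\sin\big(u(y,t)-u(x,t)\big)\,dy
\end{equation}
with $K=K_{r,p}$ \cite{Med14a,Med14c}. We allow any real even $K\in L^1(I)$.

The twisted states $u^{(q)}(x)=2\pi qx$, $q\in\Z$, are steady states of \eqref{CL}, and so
are their rotations $u^{(q)}+c$. Put $\tilde K(k)=\int_IK(x)\cos(2\pi kx)\,dx$. Wiley,
Strogatz and Girvan \cite{WSG} showed that $u^{(q)}$ is linearly stable if
\begin{equation}\label{linear}
b:=\inf_{k\ge1}\Big(\tilde K(q)-\tfrac12\tilde K(q+k)-\tfrac12\tilde K(q-k)\Big)>0 .
\end{equation}
Medvedev and Wright \cite[Theorem~1]{MW} proved that, for $K\in L^2$, condition
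\eqref{linear} implies exponential stability under perturbations that are small in $H^1$ or
in $BV$. (Their phase and time variables are ours divided by $2\pi$.) Later work describes the
bifurcations that occur when \eqref{linear} fails \cite{BBK,Yag2}, and the persistence and
linear stability of twisted states on large random graphs \cite{BHW}.

To our knowledge, the existing nonlinear stability theorems for $q\ne0$ all require the
perturbation to be uniformly small. They do not apply if a small fraction of the oscillators
is reset arbitrarily, or if Gaussian noise is added to the phases. Moreover, the continuum
limit is usually justified in $L^2$, and the transfer of stability to finite graphs in
\cite[Section~2]{Yag2} is formulated in that norm. In this paper we treat all perturbations
that are small in $L^1$.

Write $u=u^{(q)}+\eta$ with $\eta(\cdot,t):I\to\R$, and let $\eta_0=\eta(\cdot,0)$. For any
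measurable $\eta_0$, Picard iteration for the bounded function $\eta-\eta_0$ gives a unique
global solution, defined at every $x$. We denote by $\|\cdot\|_p$ the $L^p$ norm and by
$\dist{\theta}$ the distance from $\theta$ to $2\pi\Z$, and we put $J=[3\pi/4,5\pi/4]$.

\begin{theorem}\label{thm.main}
Let $K\in L^1(I)$ be even and satisfy \eqref{linear}. There are $\delta\in(0,1]$ and $C>0$
such that the following hold whenever $\|\eta_0\|_1\le\delta$.
\begin{enumerate}[(a)]
\item The distance $V(x)=\int_0^\infty|\partial_t\eta(x,t)|\,dt$ traveled by oscillator $x$
is a bounded function of $x$, and
$$\|V\|_p\le C\|\eta_0\|_p,\qquad 1\le p\le\infty .$$
The solution converges to a steady state $\eta_\infty$ at every $x$, and
$\|\eta(t)-\eta_\infty\|_p\to0$ for $p<\infty$.
\item There are continuous functions $\Theta$ and $\psi$, depending on $\eta_0$, with values
in $J$ and $[-\pi/4,\pi/4]$ respectively, such that
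$$\eta_\infty=\psi+\pi\one_A \pmod{2\pi},\qquad A=\{x:\dist{\eta_0(x)-\Theta(x)}=0\}.$$
The set $A$ determines $\psi$ up to an additive constant. The limit is a rotation of the
unperturbed state if and only if $A$ is null. Every set of sufficiently small measure occurs
as $A$, up to a null set.
\item Let $0<\alpha\le1$. If $\{x:\dist{\eta_0(x)-\Theta(x)}\le\eps\}$ has measure
$O(\eps^\alpha)$ as $\eps\to0$, then $\|\eta(t)-\eta_\infty\|_1=O(e^{-\beta t})$ for every
$\beta<\alpha b$.
\item The data for which $A$ is null form a dense $G_\delta$ subset of the ball
$\|\eta_0\|_1<\delta$. Moreover, there is a random function $\zeta:I\to[0,2]$, depending only
on $K$ and $q$, with the following property. For any fixed $\eta_0$ and $a>0$ with
$\|\eta_0\|_1+2a\le\delta$, the solution with data $\eta_0+a\zeta$ almost surely converges in
$L^1$ to a rotation of $u^{(q)}$, at the rate $O(e^{-\beta t})$ for every $\beta<b$.
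\end{enumerate}
\end{theorem}

We call $\Theta$ the \emph{separatrix}. In the language of \cite{HSY}, part (d) says that
convergence at every rate below the linear one is prevalent. Without a condition such as the
one in (c), convergence can be arbitrarily slow (Remark~\ref{rem.sharp}).

Theorem~\ref{thm.main} allows us to settle the stability question in the whole Sobolev
scale. The answer is not monotone in the smoothness. For $0<s<1$ we use the norm
$\|f\|_{W^{s,p}}=\|f\|_p+[f]$, where
$[f]^p=\iint|f(x)-f(y)|^p|x-y|^{-1-sp}\,dx\,dy$ and $|x-y|$ is the distance in $I$.

\begin{theorem}\label{thm.sob}
Let $K\in L^1(I)$ be even and satisfy \eqref{linear}. Let $X=W^{s,p}(I)$ with $s\ge0$ and
$1\le p<\infty$.
\begin{enumerate}[(a)]
\item If $s=0$, then $\sup_{t\ge0}\|\eta(t)\|_X\le C\|\eta_0\|_X$ for small data. However,
every neighborhood of $u^{(q)}$ contains steady states that are not twisted.
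\item If $0<s\le1/p$ and $s<1$, then $u^{(q)}$ is unstable. For any $\eps,\Lambda>0$ there are
a smooth $\eta_0$ with $\|\eta_0\|_X\le\eps$ and a time $t>0$ such that
$[\eta(t)]\ge[e^{i\eta(t)}]>\Lambda$.
\item If $s>1/p$ or $s=p=1$, then $u^{(q)}$ is exponentially stable. For each
$\beta\in(0,b)$ there is $C$ such that, with $\mu=\int_I\eta_0$,
$$\|\eta(t)-\mu\|_X\le Ce^{-\beta t}\|\eta_0-\mu\|_X$$
whenever $\|\eta_0-\mu\|_X$ is small enough. The same holds for $X=L^\infty$ and $X=BV$.
\end{enumerate}
\end{theorem}

Part (c) contains \cite[Theorem~1]{MW} and is a routine extension of it. The other statements
need a different method, because the nonlinearity is not quadratically small in $L^p$ for
$p<\infty$. An oscillator that starts near the antipode of its equilibrium phase can stay
there for an arbitrarily long time and then cross the circle. Convergence is not automatic in
such a situation: Park and Pego \cite{PP} found nonconvergent solutions of a related nonlocal
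gradient flow. Our main observation is that the distance an oscillator travels is at most
$\pi$ plus the variation of the direction of its mean field, whenever the crossing takes place.
This closes a linear estimate for the velocity in $L^1(dx\,dt)$.

The closest earlier results for large deviations of individual phases concern all-to-all
coupling. There, Benedetto, Caglioti and Montemagno \cite{BCM} and Frouvelle and Liu \cite{FL}
proved that only one characteristic tends to the antipode, so that atomless data with nonzero
order parameter synchronize. The idea of the separatrix comes from these works. Rates of
convergence were obtained in \cite{HKMP,CLP}, and \cite{CLP} also bounds the late-time motion
of the mean direction. Discontinuous steady states of the all-to-all continuum model appear in
\cite{Yag1}. The convergence proofs cited here use a single order parameter whose modulus
increases in time. In our problem the mean field is a function of $x$, and the linearized
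weights $K(y-x)\cos2\pi q(y-x)$ may change sign.

Section~\ref{sec.abs} proves a general theorem for steady states on arbitrary symmetric
networks. Theorems~\ref{thm.main} and \ref{thm.sob} are derived from it in
Section~\ref{sec.proofs}. Section~\ref{sec.ex} applies it to the kinetic equation and to
finite small-world graphs.

\section{Linear stability implies finite length}\label{sec.abs}

Let $(\Omega,m)$ be a probability space, and let $B:\Omega^2\to\mathbb C$ be measurable with
$B(y,x)=\overline{B(x,y)}$. Denote by $\cB$, $|\cB|$ and $\cR$ the integral operators with
kernels $B$, $|B|$ and $\re B$. We consider
\begin{equation}\label{abs}
\partial_t\eta=\Phi(\eta):=\im\big(e^{-i\eta}H\big),\qquad H:=\cB e^{i\eta}.
\end{equation}
If $u^*$ is a steady state of the Kuramoto model with a real symmetric kernel $W$, then
$\eta=u-u^*$ solves \eqref{abs} with $B(x,y)=W(x,y)e^{i(u^*(y)-u^*(x))}$.

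\begin{theorem}\label{thm.abs}
Let $b,M>0$, and let $\kappa:[0,\infty)\to[0,M]$ be nondecreasing with $\kappa(s)\to0$ as
$s\to0$. Assume the following.
\begin{enumerate}[(i)]
\item $\int_S|B(x,y)|\,dm(y)\le\kappa(m(S))$ for every $x$ and every measurable $S$.
\item The function $\gamma:=\cB1$ is real, and $\gamma\ge b$.
\item The operator $L:=\cR-\gamma$ satisfies $\langle Lf,f\rangle\le-b\|f\|_2^2$ for all real
$f\in L^2$ of mean zero.
\end{enumerate}
Then conclusions (a)--(c) of Theorem~\ref{thm.main} hold for \eqref{abs}, with $\Theta$ and
$\psi$ measurable instead of continuous. The constants $\delta$ and $C$ depend only on $b$, $M$
and $\kappa$. The value $\Theta(x)$ depends only on the function $H(x,\cdot)$.
\end{theorem}

Since $\cB$ is Hermitian, $\int\Phi(\eta)\,dm=0$ for all $\eta$. The derivative of $\Phi$ at
$\eta$ in a bounded direction $f$ is
\begin{equation}\label{Leta}
L_\eta f(x)=\int\re\big(B(x,y)e^{i(\eta(y)-\eta(x))}\big)\big(f(y)-f(x)\big)\,dm(y).
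\end{equation}
The weight in \eqref{Leta} is symmetric, so $L_\eta$ is self-adjoint and $L_\eta f$ has mean
zero. Also $L_0=L$. We begin with three lemmas.

\begin{lemma}\label{lem.lin}
For each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{interp}
\big\||\cB||f|\big\|_p\le\eps\|f\|_p+C_\eps\|f\|_1,\qquad1\le p\le\infty .
\end{equation}
For each $\beta\in(0,b)$ there is $D_\beta$ such that, for $f$ of mean zero and
$p\in\{1,\infty\}$,
\begin{equation}\label{semi}
\|e^{Lt}f\|_p\le D_\beta e^{-\beta t}\|f\|_p,\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>0$, the set $\{y:|B(x,y)|>\lambda\}$ has measure at most $M/\lambda$. Thus the
symmetric kernel $|B|\one_{\{|B|>\lambda\}}$ has row integrals at most $\kappa(M/\lambda)$. By
Schur's test, this also bounds its norm on every $L^p$. The remaining part of the kernel
contributes at most $\lambda\|f\|_1$ at each point. This proves \eqref{interp}.

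Let $f\in L^\infty$ have mean zero, and let $g(t)=e^{Lt}f$. By (iii),
$\|g(t)\|_1\le\|g(t)\|_2\le e^{-bt}\|f\|_\infty$. We have
$$g(t)=e^{-\gamma t}f+\int_0^te^{-\gamma(t-s)}\cR g(s)\,ds .$$
By (ii) and \eqref{interp}, the quantity $Q=\sup_{t\le T}e^{\beta t}\|g(t)\|_\infty$ satisfies
$$Q\le\|f\|_\infty+(b-\beta)^{-1}\big(\eps Q+C_\eps\|f\|_\infty\big).$$
Taking $\eps=(b-\beta)/2$ gives \eqref{semi} for $p=\infty$. The case $p=1$ follows by duality,
because $\langle e^{Lt}f,h\rangle=\langle f,e^{Lt}(h-\int h)\rangle$ when $f$ has mean zero.
\end{proof}

We now fix
$$C_0:=2D_{b/2}/b,\qquad \rho:=\min\{1/(32C_0M),\,1/2\}.$$
On functions of mean zero, $\int_0^\infty\|e^{Lt}f\|_1\,dt\le C_0\|f\|_1$ and
$\|L^{-1}f\|_\infty\le C_0\|f\|_\infty$.

\begin{lemma}\label{lem.steady}
There is $s_0>0$ with the following property. If $m(A)\le s_0$, there is exactly one
$\xi_A\in L^\infty$ of mean zero with $\|\xi_A\|_\infty\le\rho$ such that $\xi_A+\pi\one_A$ is
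a steady state. It satisfies $\|\xi_A\|_\infty\le8C_0\kappa(m(A))$.
\end{lemma}

\begin{proof}
Put $\sigma=1-2\one_A$ and $\kappa_A=\kappa(m(A))$. Then $\Phi(\xi+\pi\one_A)=\sigma F(\xi)$,
where
$$F(\xi)=\Phi(\xi)-2\im\big(e^{-i\xi}\cB(\one_Ae^{i\xi})\big).$$
Let $N=F-L$. We have $\|N(0)\|_\infty\le2\kappa_A$. By \eqref{Leta}, $N$ has Lipschitz constant
at most $4M\rho+4\kappa_A$ on the ball $\|\xi\|_\infty\le\rho$. The projection $Pf=f-\int f$
has norm at most $2$. Hence, for small $s_0$, the map $\xi\mapsto-L^{-1}PN(\xi)$ is a
contraction with constant $1/2$ of the mean-zero part of this ball into itself. Its fixed point
has norm at most $8C_0\kappa_A$.

The fixed point equation says that $F(\xi)$ is constant. Since $\int\sigma F(\xi)=0$, and
$\int\sigma\ne0$ when $s_0<1/2$, this is equivalent to $F(\xi)=0$.
\end{proof}

\begin{lemma}\label{lem.scalar}
Let $h:[0,\infty)\to\mathbb C$ be continuous, with $|h(t)-\gamma|\le b/5$ for some number
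$\gamma\ge b$. The equation $\dot\theta=\im(e^{-i\theta}h(t))$ has exactly one solution
$\vartheta_h$ that stays in $J$ for all $t\ge0$. Every solution not congruent to $\vartheta_h$
modulo $2\pi$ satisfies $\dist{\theta(t)}\le\pi/4$ for large $t$. For two such functions
$h_1,h_2$,
\begin{equation}\label{sepdep}
|\vartheta_{h_1}(0)-\vartheta_{h_2}(0)|\le\int_0^\infty e^{-bt/2}|h_1(t)-h_2(t)|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The vector field differs from $-\gamma\sin\theta$ by at most $b/5$, and the same is true of the
$\theta$-derivatives. Note that $1/\sqrt2-1/5>1/2$. So $\dist\theta$ decreases with speed at
least $b/2$ while it lies in $[\pi/4,3\pi/4]$, and the $\theta$-derivative of the field is at
least $b/2$ on $J$.

The points of $J$ whose orbits leave through the left end, and those whose orbits leave
through the right end, form disjoint nonempty relatively open sets. Hence some orbit never
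leaves. Distinct solutions separate exponentially while both are in $J$. So this orbit is
unique, and all solutions not congruent to it reach the invariant set $\dist\theta\le\pi/4$.

The difference $w=\vartheta_{h_1}-\vartheta_{h_2}$ is bounded and solves $\dot w=c(t)w+g(t)$
with $c\ge b/2$ and $|g|\le|h_1-h_2|$. Therefore
$w(0)=-\int_0^\infty e^{-\int_0^tc}\,g(t)\,dt$, which gives \eqref{sepdep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.abs}]
Reducing $\eta_0$ modulo $2\pi$ does not change the velocity $v=\partial_t\eta$, so we may
assume $|\eta_0|\le\pi$. The velocity has mean zero, is bounded by $M$, and solves
\begin{equation}\label{veq}
\partial_tv=Lv+(L_\eta-L)v .
\end{equation}
Suppose that $\dist\eta\le\eps$ outside a set $S$. Then
$|e^{i(\eta(y)-\eta(x))}-1|\le2\eps+2\one_S(x)+2\one_S(y)$. From \eqref{Leta}, (i) and the
symmetry of $|B|$ we obtain
\begin{equation}\label{pert}
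\|(L_\eta-L)v\|_1\le4\big(M\eps+\kappa(m(S))\big)\|v\|_1+4M\|\one_Sv\|_1 .
\end{equation}

\emph{Step 1: the bootstrap assumption.}
Since $|H-\gamma|\le|\cB||e^{i\eta}-1|$, inequality \eqref{interp} provides $\delta_1>0$ such
that $\|\eta\|_1\le\delta_1$ implies
\begin{equation}\label{field}
|H-\gamma|\le\tfrac b5\sin\rho\quad\text{at every }x .
\end{equation}
Assume that $\|\eta(t)\|_1\le\delta_1$ on $[0,T]$, and put $V_T=\int_0^T|v|\,dt$. Let
$S=\{|\eta_0|>\rho\}$, so that $m(S)\le\|\eta_0\|_1/\rho$, and let $\kappa_S=\kappa(m(S))$.

By \eqref{field}, the velocity points into $[-\rho,\rho]$ at both ends of this interval. Hence
$|\eta|\le\rho$ outside $S$ throughout $[0,T]$. Also $\|v(0)\|_1\le2M\|\eta_0\|_1$, because
$\Phi(0)=0$. Apply Duhamel's formula to \eqref{veq}, integrate in time, and use \eqref{pert}:
\begin{equation}\label{V1}
\|V_T\|_1\le2C_0M\|\eta_0\|_1+4C_0(M\rho+\kappa_S)\|V_T\|_1+4C_0M\|\one_SV_T\|_1 .
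\end{equation}

\emph{Step 2: the path of one oscillator.}
Write $H=Re^{i\phi}$. By \eqref{field}, we have $R\ge b/2$ and may take
$|\phi|\le2|H-\gamma|/b\le2\rho/5$. Moreover,
$$v=-R\sin(\eta-\phi),\qquad|\partial_t\phi|\le|\partial_tH|/R\le\tfrac2b|\cB||v| .$$
Fix $x$ and consider the Lipschitz function $\ell(t)=\dist{\eta(x,t)-\phi(x,t)}$. When
$0<\ell<\pi$,
$$\dot\ell\le-R\sin\ell+|\partial_t\phi|=-|v|+|\partial_t\phi| .$$
At almost every time at which $\ell\in\{0,\pi\}$ we have $\dot\ell=0=v$, so the inequality holds
there too. Integration gives, at every $x$,
\begin{equation}\label{path}
V_T\le\dist{\eta_0-\phi(\cdot,0)}+\tfrac2b|\cB|V_T .
\end{equation}
The first term is at most $\pi$. Integrating over $S$ and using (i), we get
\begin{equation}\label{VS}
\|\one_SV_T\|_1\le\pi m(S)+\tfrac2b\kappa_S\|V_T\|_1 .
\end{equation}

\emph{Step 3: proof of (a).}
Put $C_1=4C_0M(1+2\pi/\rho)$. Choose $\delta\le1$ so that
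$$4C_0(1+2M/b)\,\kappa(\delta/\rho)\le\tfrac38,\qquad(1+C_1)\delta<\delta_1,\qquad
\delta/\rho\le s_0 .$$
Since $4C_0M\rho\le1/8$, inequalities \eqref{V1} and \eqref{VS} yield
$\|V_T\|_1\le C_1\|\eta_0\|_1$. Thus $\|\eta(t)\|_1\le(1+C_1)\delta<\delta_1$ on $[0,T]$. By
continuity, these bounds and \eqref{field} hold for all time.

The first term in \eqref{path} is also at most $|\eta_0|+\frac2b|\cB||\eta_0|$. Apply
\eqref{interp} with $\eps=b/4$ to the second term:
$$\|V_T\|_p\le(1+2M/b)\|\eta_0\|_p+\tfrac12\|V_T\|_p+\tfrac2bC_{b/4}C_1\|\eta_0\|_1 .$$
As $V_T$ is bounded, we may absorb the middle term and let $T\to\infty$. This gives
$\|V\|_p\le C\|\eta_0\|_p$. The case $p=\infty$ and \eqref{path} show that $V$ is bounded at
every point. Hence $\eta(t)$ converges pointwise, and in $L^p$ for $p<\infty$. By
\eqref{interp}, $H$ converges uniformly to $H_\infty=\cB e^{i\eta_\infty}$. So $v(x,t)$ tends to
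$\Phi(\eta_\infty)(x)$, and this limit is zero because $v(x,\cdot)$ is integrable.

\emph{Step 4: proof of (b).}
Let $\psi=\arg H_\infty$, so that $|\psi|\le2\rho/5$ and $\sin(\eta_\infty-\psi)=0$. By
\eqref{field}, Lemma~\ref{lem.scalar} applies to $h=H(x,\cdot)$. Define
$$\Theta(x)=\vartheta_{H(x,\cdot)}(0),$$
which is measurable by \eqref{sepdep}. Modulo $2\pi$, an oscillator in $A$ stays in $J$ and
hence tends to $\psi+\pi$. Every other oscillator ends in $[-\pi/4,\pi/4]$ and hence tends to
$\psi$.

Since $A\subset S$, we have $m(A)\le s_0$. Lemma~\ref{lem.steady} gives $\psi-\int\psi=\xi_A$
almost everywhere. If $m(A)=0$, then $\xi_A=0$ and $\eta_\infty$ is almost everywhere constant
modulo $2\pi$. If $m(A)>0$, it is not, since $m(A)<1$ and $|\psi|\le\pi/4$. Finally, any set
$A$ of sufficiently small measure arises from the steady data $\eta_0=\xi_A+\pi\one_A$.

\emph{Step 5: proof of (c).}
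The hypothesis implies $m(A)=0$. After a rotation by at most $\pi/4$ we may assume that
$H\to\gamma$ uniformly. The separatrix orbits, rotated along with $\eta$, then stay in
$\dist\theta\ge\pi/2$. Fix $\eps\in(0,1)$, and take $T$ such that
$|H-\gamma|\le\frac b2\sin\eps$ for $t\ge T$. After time $T$ the equation for each oscillator
has three properties:
\begin{itemize}
\item the arc $\dist\theta\le\eps$ is forward invariant;
\item it is reached from $\dist\theta\le\pi-\eps$ within time $T'=2\pi/(b\sin\eps)$;
\item in the arc $\dist{\theta-\pi}\le\eps$, solutions separate at a rate of at least
$(1-\eps)b$.
\end{itemize}
In particular, the separatrix orbits lie in the last arc for $t\ge T$.

Let $t\ge T+T'$ and $S_t=\{x:\dist{\eta(x,t)}>\eps\}$. An oscillator in $S_t$ stayed in the
last arc during $[T,t-T']$. Since the vector field is $M$-Lipschitz in $\theta$, its initial
distance from $\Theta(x)$ was at most $2\eps e^{MT}e^{-(1-\eps)b(t-T-T')}$. Hence
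$m(S_t)=O(e^{-\alpha(1-\eps)bt})$, and \eqref{pert} gives, for large $t$,
$$\|(L_\eta-L)v\|_1\le8M\eps\|v\|_1+O\big(e^{-\alpha(1-\eps)bt}\big).$$
Given $0<\beta<\alpha b$, take $\beta'\in(\beta,b)$. Choose $\eps$ so that
$\alpha(1-\eps)b>\beta$ and $8M\eps D_{\beta'}\le(\beta'-\beta)/2$. Duhamel's formula for
\eqref{veq}, started at a large time, and \eqref{semi} then show that $e^{\beta t}\|v(t)\|_1$
is bounded. Integrating from $t$ to $\infty$ proves (c).
\end{proof}

\section{Proofs of Theorems~\ref{thm.main} and \ref{thm.sob}}\label{sec.proofs}

Take $\Omega=I$ and $B(x,y)=G(y-x)$, where $G(x)=K(x)e^{2\pi iqx}$. This kernel is Hermitian
because $K$ is even, and \eqref{abs} is the equation for $\eta=u-u^{(q)}$. Hypothesis (i) holds
with $M=\|K\|_1$ and
\begin{equation}\label{kappa}
\kappa(s)=\inf_{\lambda\ge0}\Big(\lambda s+\int_{\{|K|>\lambda\}}|K|\Big).
\end{equation}
We have $\gamma=\tilde K(q)$, and $L$ multiplies $e^{2\pi ikx}$ by
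$\frac12\tilde K(q+k)+\frac12\tilde K(q-k)-\tilde K(q)$. So \eqref{linear} gives (iii). Letting
$k\to\infty$ in \eqref{linear} gives $\gamma\ge b$, which is (ii). Thus Theorem~\ref{thm.abs}
applies.

\subsection{Properties of the separatrix}

Let $\omega(h)=\sup_{|y|\le h}\|G(\cdot+y)-G\|_1$, which tends to zero with $h$. Define
$$\cF=\big\{\theta:I\to J\ :\ |\theta(x)-\theta(y)|\le\tfrac2b\,\omega(|x-y|)
\text{ for all }x,y\big\}.$$
This is a compact convex subset of $C(I)$. We write $\Theta[\eta_0]$ for the separatrix of
$\eta_0$.

\begin{lemma}\label{lem.sep}
The map $\eta_0\mapsto\Theta[\eta_0]$ is continuous from the ball $\|\eta_0\|_1\le\delta$ to
$C(I)$, and takes its values in $\cF$.
\end{lemma}

\begin{proof}
We have $|H(x,t)-H(y,t)|\le\omega(|x-y|)$, so \eqref{sepdep} gives $\Theta\in\cF$. The map
$\Phi$ is $2M$-Lipschitz on $L^1$, so $\eta(t)\in L^1$ depends continuously on $\eta_0$. By
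\eqref{interp}, so does $H(\cdot,t)\in C(I)$. Now use \eqref{sepdep} and dominated convergence.
\end{proof}

The function $\psi=\arg H_\infty$ is also continuous. This proves
Theorem~\ref{thm.main}(a)--(c).

\subsection{Generic convergence}

We prove Theorem~\ref{thm.main}(d). The separatrix depends on the data, so we construct data
that avoid all members of $\cF$ at once.

For $k\ge1$ choose a finite $2^{-k}$-net $\cF_k$ of $\cF$ in $C(I)$, and put
$n_k=8^k\,\#\cF_k$. With independent random variables $U_{k,j}$, uniform on $[0,1]$, set
$$\zeta(x)=\sum_{k\ge1}k^{-2}\,U_{k,\lfloor n_kx\rfloor},\qquad0\le x<1 .$$
Fix $\eta_0$, $a$, $k$ and $\theta\in\cF_k$. Let $Y$ be the measure of the set
$\{\dist{\eta_0+a\zeta-\theta}\le2^{1-k}\}$. Condition on all $U_{l,j}$ with $l\ne k$. Then $Y$
is a sum of $n_k$ independent variables with values in $[0,1/n_k]$, and its mean is at most
$4k^22^{-k}/a$. By Chebyshev's inequality, $Y$ exceeds $(1+4k^2/a)2^{-k}$ with probability at
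most $4^k/n_k$. The probability that this happens for some $\theta\in\cF_k$ is at most
$2^{-k}$. By the Borel--Cantelli lemma, almost surely and for all large $k$,
$$\sup_{\theta\in\cF}\big|\{\dist{\eta_0+a\zeta-\theta}\le2^{-k}\}\big|\le(1+4k^2/a)\,2^{-k}.$$
Since $\Theta[\eta_0+a\zeta]\in\cF$, the hypothesis of part (c) holds for every $\alpha<1$.
This proves the assertion about $\zeta$. As $a$ can be arbitrarily small, it also proves that
the data with $|A|=0$ are dense.

It remains to see that the set of data with $|A|\ge1/k$ is closed. Let a sequence of such data
converge in $L^1$ and, after passing to a subsequence, almost everywhere. Their separatrices
converge uniformly by Lemma~\ref{lem.sep}. The points that lie in infinitely many of their sets
$A$ form a set of measure at least $1/k$. Almost all of these points belong to the set $A$ of
the limit. \hfill$\square$

\subsection{Stability for $s=0$ and for $s>1/p$}

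The estimate in Theorem~\ref{thm.sob}(a) follows from $|\eta(t)|\le|\eta_0|+V$. The steady
states $\xi_A+\pi\one_A$ of Lemma~\ref{lem.steady} tend to zero in $L^p$ as $|A|\to0$, which
gives the second assertion.

Each space $X$ in part (c) is a Banach algebra up to an equivalent norm. It embeds in
$L^\infty$, contains the trigonometric polynomials, and satisfies
$\|g*f\|_X\le\|g\|_1\|f\|_X$. Hence $\Phi$ is given on $X$ by an everywhere convergent power
series. So $N=\Phi-L$ satisfies $N(0)=0$ and
$\|N(f)-N(g)\|_X\le C(\|f\|_X+\|g\|_X)\|f-g\|_X$ near zero.

Approximating $\re G$ in $L^1$ by a trigonometric polynomial gives
$\|\cR f\|_X\le\eps\|f\|_X+C_\eps\|f\|_1$. Since $\gamma$ is constant, the proof of
Lemma~\ref{lem.lin} now gives $\|e^{Lt}f\|_X\le Ce^{-\beta t}\|f\|_X$ for $f$ of mean zero.
For a bounded operator $L$, these bounds on $N$ and $e^{Lt}$ imply that small solutions of
$\partial_t\xi=L\xi+N(\xi)$ obey $\|\xi(t)\|_X\le Ce^{-\beta t}\|\xi(0)\|_X$. This is the
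classical principle stated in \cite[Theorem~2]{MW}. We apply it to $\xi=\eta-\mu$ in the
mean-zero subspace of $X$. \hfill$\square$

\subsection{Instability for $0<s\le1/p$}

Suppose that Theorem~\ref{thm.sob}(b) fails. Then there are $\eps\in(0,\delta]$ and $\Lambda$
such that
\begin{equation}\label{contra}
[e^{i\eta(t)}]\le\Lambda\quad\text{for all }t\ge0
\end{equation}
whenever $\eta_0$ is smooth and $\|\eta_0\|_X\le\eps$. By mollification, continuity of the flow
in $L^1$ and Fatou's lemma, \eqref{contra} holds for all $\eta_0$ in this ball, and also at
$t=\infty$. We shall find data in the ball whose set $A$ oscillates too fast for this.

\emph{Step 1: the separatrix has small seminorm.}
By \eqref{sepdep} and Minkowski's inequality, $[\Theta]\le\frac2b\sup_t[H(\cdot,t)]$. The
function $H-\gamma$ is the convolution of $G(-\,\cdot)$ with $e^{i\eta}-1$. For any smooth $g$,
therefore, \eqref{contra} and Theorem~\ref{thm.main}(a) give
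$$[H(\cdot,t)]\le\|G-g\|_1\Lambda+[g]\,\|e^{i\eta(t)}-1\|_1
\le\|G-g\|_1\Lambda+(1+C)[g]\,\|\eta_0\|_1 .$$
Choosing $g$ close to $G$, we find $\delta'>0$ such that
\begin{equation}\label{small}
\|\eta_0\|_X\le\eps\ \text{ and }\ \|\eta_0\|_1\le\delta'\quad\Longrightarrow\quad
[\Theta]\le\eps/3 .
\end{equation}

\emph{Step 2: a cutoff.}
There is a smooth $\chi:I\to[0,1]$ that equals $1$ on some interval $U$ and satisfies
$\|\chi\|_X\le\min\{\eps/15,\delta'/5\}$. Indeed, let $\chi_1$ be a smooth bump that equals $1$
near $0$ and is supported in $(-1/4,1/4)$. Let $\chi_j(x)=\chi_1(jx)$ for $|x|\le1/2$. Then
$\|\chi_j\|_p\to0$ and $[\chi_j]^p=O(j^{sp-1})$. If $sp<1$, take $\chi=\chi_j$ with $j$ large.
If $sp=1$, then $p>1$ and $X$ is reflexive, so $\chi_j\to0$ weakly in $X$. By Mazur's lemma, a
finite convex combination of the $\chi_j$ has the required norm.

\emph{Step 3: data that follow their own separatrix.}
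For $n\ge1$ let $\tau_n(x)=a_n\max\{\sin2\pi nx,0\}$, with $a_n\in(0,1]$ so small that
$[\tau_n]\le\eps/3$. The set $\cF_0=\{\theta\in\cF:[\theta]\le\eps/3\}$ is nonempty, convex and
compact in $C(I)$. For $\theta\in\cF_0$ put
$$\eta_0=\chi\cdot(\theta+\tau_n).$$
Since $0\le\theta+\tau_n\le5$, we have $\|\eta_0\|_1\le\delta'$ and
$\|\eta_0\|_X\le5\|\chi\|_X+[\theta]+[\tau_n]\le\eps$. By \eqref{small} and
Lemma~\ref{lem.sep}, the map $\theta\mapsto\Theta[\eta_0]$ sends $\cF_0$ continuously into
itself. Schauder's theorem provides a fixed point. For the corresponding data,
$\eta_0-\Theta=\tau_n$ on $U$, so
$$A\cap U=\{x\in U:\sin2\pi nx\le0\}.$$

By Theorem~\ref{thm.main}(b), $|e^{i\eta_\infty(x)}-e^{i\eta_\infty(y)}|\ge\sqrt2$ whenever
$x\in A$ and $y\notin A$. For large $n$, the pairs $(x,y)\in U^2$ of this kind with
$|x-y|\le1/n$ have measure at least $c/n$, where $c>0$ depends only on $U$. Hence
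$[e^{i\eta_\infty}]^p\ge c\,n^{sp}$. This contradicts \eqref{contra} for large $n$.
\hfill$\square$

\begin{remark}\label{rem.sharp}
The separatrix gives two further sharp statements.

First, \eqref{sepdep} with $h_2=\gamma$ shows that $\|\Theta-\pi\|_\infty\to0$ as
$\|\eta_0\|_1\to0$. So for any $a<\pi$, all data with $|\eta_0|\le a$ and sufficiently small
$L^1$ norm converge exponentially in $L^1$ to a twisted state. Lemma~\ref{lem.steady} shows
that this fails for $a=\pi$.

Second, no rate is valid for all solutions that converge to a twisted state. Let $U$ be an
interval of length $\delta/5$, and let $\tau:I\to(0,1]$ be measurable. Schauder's theorem on
$\cF$ gives data with $\eta_0=\one_U\cdot(\Theta[\eta_0]+\tau)$. For these data $A$ is empty.
An oscillator in $U$ with $\tau(x)\le e^{-Mt}/2$ is still within $1/2$ of $J$ at time $t$. Thus
$$\|\eta(t)-\eta_\infty\|_1\ge\big|\{x\in U:\tau(x)\le e^{-Mt}/2\}\big| ,$$
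and by the choice of $\tau$ the right side tends to zero as slowly as we wish.
\end{remark}

\section{Examples}\label{sec.ex}

Our first example is the kinetic version of \eqref{CL} \cite{KVM}. Each site $x$ carries a
probability measure $\nu_t^x$ on $\R/2\pi\Z$, measurable in $x$, which is transported by the
vector field
$$\theta\mapsto\int_I\int K(y-x)\sin(\theta'-\theta)\,d\nu_t^y(\theta')\,dy .$$
The averaged Wasserstein distance from $\nu$ to the twisted state $u^{(q)}+c$ is
$$D(\nu,c)=\int_I\int\dist{\theta-2\pi qx-c}\,d\nu^x(\theta)\,dx .$$

\begin{corollary}
Let $K\in L^1(I)$ be even and satisfy \eqref{linear}. There are $\delta,C>0$ such that
$D(\nu_0,0)\le\delta$ implies $\sup_{t\ge0}D(\nu_t,0)\le CD(\nu_0,0)$. If in addition $\nu_0^x$
is atomless for almost every $x$, then $D(\nu_t,c)\to0$ for some $c$. If the $\nu_0^x$ have
uniformly bounded densities, then $D(\nu_t,c)=O(e^{-\beta t})$ for every $\beta<b$.
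\end{corollary}

\begin{proof}
Take $\Omega=I\times(0,1)$ and $B((x,a),(y,a'))=G(y-x)$. Hypotheses (i) and (ii) hold as
before, with $\kappa$ from \eqref{kappa}. Hypothesis (iii) holds because $L=-\gamma$ on
functions with zero mean in $a$. Let $\eta_0(x,\cdot)$ be the quantile function of
$\theta-2\pi qx\in(-\pi,\pi]$ under $\nu_0^x$. Then $\nu_t^x$ is the law of
$2\pi qx+\eta(x,\cdot,t)$. The field $H$, and hence $\Theta$, does not depend on $a$. So $A$ is
null for atomless data, and (c) applies with $\alpha=1$ for bounded densities.
\end{proof}

We now return to the finite model \eqref{KM} on the small-world graph. For $K=K_{r,p}$,
condition \eqref{linear} always holds when $q=0$. For $q\ne0$ it holds if $r$ is small in terms
of $q$, and $p$ is small in terms of $q$ and $r$ \cite{WSG,Med14c,MW}. Below, ``with high
probability'' means with probability tending to one as $n\to\infty$, and phases are taken
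modulo $2\pi$.

\begin{theorem}\label{thm.graph}
Suppose that $K_{r,p}$ and $q$ satisfy \eqref{linear}. There is $\delta>0$, independent of $n$,
for which the following hold.
\begin{enumerate}[(a)]
\item With high probability, \eqref{KM} has a steady state $u^*$ with
$\max_j|u^*_j-2\pi qj/n|=o(1)$, and Lebesgue-almost every initial condition with
$$\frac1n\sum_{j=1}^n\dist{u_j(0)-2\pi qj/n}\le\delta$$
converges to a rotation of $u^*$.
\item Let $\zeta_1,\zeta_2,\dots$ be independent of each other and of the graph. Suppose they
have a common density, independent of $n$, with $\E e^{i\zeta_1}\ne0$. With high probability,
the solution with $u_j(0)=2\pi qj/n+\zeta_j$ converges to a rotation of $u^*$.
\end{enumerate}
\end{theorem}

The set in (a) contains all configurations in which $\delta n/2\pi$ phases are arbitrary and
the others are within $\delta/2$ of the twisted pattern. Part (b) covers Gaussian noise of any
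variance, because then $|\E e^{i\zeta_1}|=e^{-\operatorname{Var}\zeta_1/2}$.

Let $\Omega=\{1,\dots,n\}$ with the uniform measure, and let
$B_{jk}=a_{jk}e^{2\pi iq(k-j)/n}$ with $a_{jj}=0$. Then $\eta_j=u_j-2\pi qj/n$ solves
\eqref{abs}. We keep the notation $\gamma=\tilde K(q)$. We shall use the next lemma, which is
proved after the theorem. The existence and linear stability of a nearby steady state are due
to Bramburger, Holzer and Williams \cite{BHW}; we need the uniform constants.

\begin{lemma}\label{lem.persist}
With high probability, $\|\cB1-\gamma\|_\infty=o(1)$, and \eqref{abs} has a steady state
$\eta^*$ with $\|\eta^*\|_\infty=o(1)$. Moreover, the kernel
$B^*_{jk}=B_{jk}e^{i(\eta_k^*-\eta_j^*)}$ satisfies (i)--(iii) with $M=1$,
$\kappa(s)=\min\{s,1\}$, and $b/2$ in place of $b$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.graph}]
Fix a graph for which Lemma~\ref{lem.persist} holds, and put $u_j^*=2\pi qj/n+\eta_j^*$.

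(a) Apply Theorem~\ref{thm.abs} to $B^*$ and $u-u^*$. Let $\delta$ be half of the radius it
provides; this does not depend on $n$. For large $n$, every solution starting in the given set
converges to a steady state. The limit is a rotation of $u^*$ unless $A\ne\emptyset$.

If $j\in A$, then the $j$th diagonal entry of the Jacobian \eqref{Leta} at the limit equals
$|H_\infty(j)|>0$. The Jacobian is symmetric, so it has a positive eigenvalue. For a $C^1$
diffeomorphism, the points whose orbits converge to a fixed point with a multiplier of modulus
greater than one form a null set \cite[Theorem~2]{Lee}. Applying this to the time-one map
proves (a).

(b) Let $\zeta_j(t)$ solve the all-to-all mean-field equation
$$\dot\zeta_j=\gamma\im\big(e^{-i\zeta_j}Z(t)\big),\qquad Z(t)=\E e^{i\zeta_j(t)},\qquad
\zeta_j(0)=\zeta_j .$$
These processes are independent and identically distributed. When $\gamma>0$, the initial law
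is atomless and $Z(0)\neq0$, the law of $\zeta_j(t)$ converges weakly to a point mass on the
circle (\cite{BCM}; see also \cite[Theorem~1]{FL}). Call this point $c$, and fix $T$ with
$\E\dist{\zeta_1(T)-c}\le\delta/2$.

Write $\zeta(t)=(\zeta_j(t))_{j\le n}$. Then
$$|\Phi(\zeta)_j-\dot\zeta_j|\le\big|\big(\cB(e^{i\zeta}-Z)\big)_j\big|
+\|\cB1-\gamma\|_\infty .$$
By independence, the first term on the right has expectation at most $n^{-1/2}$. Since $\Phi$
is $2$-Lipschitz on $L^1$, Gr\"onwall's inequality gives
$$\E\|\eta(T)-\zeta(T)\|_1\le Te^{2T}\big(n^{-1/2}+o(1)\big).$$
By Markov's inequality and the law of large numbers, $u(T)-c$ lies in the set of part (a) with
high probability. The time-$T$ map is a diffeomorphism, so $u(T)$ has a density, and it avoids
the exceptional null set almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.persist}]
Let $\bar B=\E B$, with operator $\bar\cB$. Viewed as a step function on $I^2$, $\bar B$
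converges to $G(y-x)$ in $L^2$. Its row averages are Riemann sums that converge uniformly to
$\gamma$. Hoeffding's inequality and a union bound give
$\|(\cB-\bar\cB)1\|_\infty=O(\sqrt{\log n/n})$ with high probability.

In the expansion of $\E\operatorname{tr}(\cB-\bar\cB)^4$, closed walks through four distinct
nodes contribute zero. The remaining $O(n^3)$ walks contribute at most $n^{-4}$ each. Hence the
$L^2$ operator norm of $\cB-\bar\cB$ is $o(1)$ with high probability.

Together with \eqref{linear}, these facts show that the real kernel $\re B$ satisfies
(i)--(iii) with $3b/4$ in place of $b$. Its operator $L$ is the derivative of $\Phi$ at $0$. By
Lemma~\ref{lem.lin}, $L^{-1}$ is bounded on mean-zero vectors in the maximum norm, uniformly in
$n$. The map $N=\Phi-L$ takes mean-zero values, and $N(0)=\im\cB1=o(1)$. Its Lipschitz constant
on the ball $\|\eta\|_\infty\le\eps$ is at most $4\eps$. So $-L^{-1}N$ is a contraction of a
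small ball of fixed radius, and its fixed point $\eta^*$ has norm $o(1)$.

Finally, $\im\cB^*1=\Phi(\eta^*)=0$, and $B^*-B=o(1)$ uniformly in the entries. This gives
(i)--(iii) for $B^*$.
\end{proof}

\section{Conclusion}

Condition \eqref{linear} controls the dynamics well beyond uniformly small perturbations. In
an $L^1$ neighborhood of a twisted state every solution converges. The only obstruction to
recovering the pattern is a set of oscillators of positive measure placed exactly on the
separatrix. The obstruction is absent for generic data and for atomless kinetic data, and on
finite graphs it affects only a null set of initial conditions. Nevertheless, it rules out
asymptotic stability in $L^p$ for $p<\infty$ and causes instability in $H^s$ for $0<s\le1/2$.

Theorem~\ref{thm.abs} does not use translation invariance, so it also applies to other steady
states and other symmetric graphons that satisfy its hypotheses. We have not treated the
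marginal case $b=0$, coupling with a phase lag, or sparse graphs, for which hypothesis (i) does
not hold uniformly in $n$.

\end{document}
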